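# A short proof of non-uniform hyperbolicity at two special SU(2)-characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forni, Goldman, Lawton and Matheus proved that the Teichmüller flow, lifted to the bundle of $\mathsf{SU}(2)$-character varieties, has no zero fiber Lyapunov exponents at special characters of the Eierlegende Wollmilchsau and the Platypus. We give one short proof for both surfaces. It uses no monodromy matrices, no computer calculation and no general theorem on zero exponents. It also shows that the second fundamental form for the Platypus has rank $9$, rather than $6$.

**Contents**

- Introduction
- 1\. Background
- 2\. Special $\mathsf{SU}(2)$-characters
- 3\. The second fundamental form
- 4\. Positivity of the exponents
- Appendix A. The rank for the Platypus

## Introduction

Forni and Goldman [FG18] suspended the action of the mapping class group on a character variety to a flow on a moduli space of flat bundles, covering the Teichmüller flow. A character with finite orbit under the affine group of a Veech surface determines an $\mathsf{SL}(2,\mathbb R)$-invariant probability measure on this space. Its *fiber Lyapunov exponents* record how fast nearby characters move away from the given one.

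Forni, Goldman, Lawton and Matheus [FGLM26] studied these exponents for the *Eierlegende Wollmilchsau* ($\mathsf{EW}$, genus $3$) and the *Platypus* ($\mathsf{Plat}$, genus $4$). On these two surfaces all non-tautological exponents of the ordinary Kontsevich–Zorich cocycle vanish [For06, FM08]. For each surface they chose an $\mathsf{SU}(2)$-character, recalled in §2. Write $\mu_0$ for the resulting measure.

We reprove their two main theorems.

**Theorem 0.1.** *For $\mathsf{EW}$, six fiber Lyapunov exponents of $\mu_0$ are positive and the other six are negative. Consequently $\mu_0$ is non-uniformly hyperbolic for the lifted Teichmüller flow.*

The proof in [FGLM26] computes the second fundamental form in a basis of twisted differentials and finds it nondegenerate. It then applies Filip's theorem [Fil17] that the rank of this form is at most the number of positive exponents.

**Theorem 0.2.** *For $\mathsf{Plat}$, nine fiber Lyapunov exponents of $\mu_0$ are positive and the other nine are negative. Consequently $\mu_0$ is non-uniformly hyperbolic for the lifted Teichmüller flow.*

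Here the proof in [FGLM26] is much longer. It follows two affine maps through a presentation of the fundamental group, derives two $18\times18$ matrices, and verifies a Galois-theoretic criterion for Zariski density by computer.

Our proof treats both surfaces at once, in two steps.

1. Both surfaces are double covers of elliptic curves, and in both cases the adjoint bundle comes from the elliptic curve. As a result, twisted holomorphic differentials can be prescribed freely on half of one fiber of the map to $\mathbb P^1$. In terms of these values the second fundamental form is a sum of squares, so it is nondegenerate (§3).
2. Nondegeneracy prevents certain positive harmonic functions, built from the period matrix, from being constant. Jensen's inequality then bounds the smallest nonnegative exponent away from zero (§4).

The inputs are classical: period matrices and Rauch's formula, Oseledets' theorem, and the theorems of Deligne and Schmid stated in §1.3.

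The plan of deducing the theorems from nondegeneracy is the one used for $\mathsf{EW}$ in [FGLM26]. It was not pursued for $\mathsf{Plat}$ because the rank was computed there to be $6$. Appendix A explains the discrepancy. The conclusion of the second step is a special case of Filip's theorem, but we prove it directly, without Oseledets subspaces or algebraic groups. Averaging logarithms of Hodge norms over hyperbolic circles goes back to Kontsevich [Kon97] and Forni [For02]. The role played by the imaginary part of a matrix-valued holomorphic function recalls Kotani–Simon theory [KS88].

## 1. Background

In this section $(M,\omega)$ is a Veech surface of unit area and genus $g\ge2$. We fix a representation $\rho:\pi_1(M)\to\mathsf{SU}(2)$ whose image is the quaternion group $\mathsf Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$.

### 1.1. Twisted cohomology

Let $V$ be the flat real bundle of rank $3$ with holonomy $\mathsf{Ad}\,\rho$. It has no nonzero parallel section. We write its parallel inner product as a dot, and extend it complex-bilinearly to $V_{\mathbb C}$. The tangent space to the character variety at $[\rho]$ is
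$$H=H^1(M,V),\qquad \dim H=2n,\qquad n=3g-3.$$
Pairing coefficients by the dot product gives the symplectic form $\langle\alpha,\beta\rangle=\int_M\alpha\wedge\beta$ on $H$ [Gol84].

The bundle $V$ is trivial on a four-sheeted unramified cover of $M$. Holomorphic $V_{\mathbb C}$-valued $1$-forms are therefore triples of ordinary Abelian differentials on that cover, and the classical facts of §1.2 apply to them.

### 1.2. Period matrices and Rauch's formula

For $\zeta$ in the unit disc $\Delta$, let $M_\zeta$ be the Riemann surface on which $\omega+\zeta\bar\omega$ is holomorphic. This is the Teichmüller disc of $(M,\omega)$. We give $\Delta$ the hyperbolic metric of curvature $-4$.

Let $F(\zeta)\subset H_{\mathbb C}$ be the space of holomorphic $V_{\mathbb C}$-valued $1$-forms on $M_\zeta$. It is Lagrangian, it depends holomorphically on $\zeta$, and $H_{\mathbb C}=F(\zeta)\oplus\overline{F(\zeta)}$. The *Hodge norm* on $H$ is defined by
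$$\|\operatorname{Re}\alpha\|_\zeta^2=\tfrac i2\langle\alpha,\bar\alpha\rangle,\qquad \alpha\in F(\zeta).$$

Given any real symplectic basis $a_1,\dots,a_n,b_1,\dots,b_n$ of $H$, the space $F(\zeta)$ has a basis
$$\theta_j(\zeta)=a_j+\sum_k Z_{jk}(\zeta)\,b_k .$$
The *period matrix* $Z(\zeta)$ is symmetric and holomorphic, and $Y=\operatorname{Im}Z$ is positive definite. For a real vector $y$, the class $\sum y_jb_j$ is the real part of $\sum c_j\theta_j$ with $c=-iY^{-1}y$. Hence
$$\Big\|\sum y_jb_j\Big\|_\zeta^2=y^{\mathsf T}\,Y(\zeta)^{-1}y. \tag{1.1}$$

The *second fundamental form* is the symmetric bilinear form on $F(0)$ given by
$$\mathsf B(\alpha,\beta)=\frac i2\int_M\frac{\alpha\cdot\beta}{\omega^2}\;\omega\wedge\bar\omega .$$
Rauch's formula (see [FMZ14, §2.5]) reads
$$Z_{jk}'(0)=-2i\,\mathsf B\big(\theta_j(0),\theta_k(0)\big). \tag{1.2}$$

### 1.3. Variation of Hodge structure

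The affine group of $(M,\omega)$ permutes the finitely many characters with image $\mathsf Q$. So it has a torsion-free subgroup $\Gamma$ of finite index that fixes $[\rho]$. The quotient $X=\Gamma\backslash\Delta$ is a hyperbolic surface of finite area, hence a quasiprojective curve.

The group $\Gamma$ acts on $H$ by its derivative at $[\rho]$, and $F(\gamma\zeta)=\gamma F(\zeta)$. The action preserves the symplectic form. It also preserves the lattice of classes with coefficients in $\mathbb Z\mathbf i+\mathbb Z\mathbf j+\mathbb Z\mathbf k$, since the normalizer of $\mathsf Q$ permutes $\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$. Thus $(H,F)$ is a polarized integral variation of Hodge structure on $X$. So are its exterior powers and their endomorphism bundles.

**Theorem 1.1** (Deligne [Del71], Schmid [Sch73, (7.25) and (7.22)]). *For a polarized integral variation of Hodge structure on a smooth quasiprojective curve:*

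1. *the monodromy representation is completely reducible;*
2. *the Hodge components of a global flat section are flat.*

### 1.4. Lyapunov exponents

Up to finite covers, which do not change exponents, $\mu_0$ is the Liouville probability measure on $T^1X$. The lifted flow on its support is the geodesic flow, and the fiber derivative is parallel transport in $H$, measured in the Hodge norm. The fiber exponents are $\pm\lambda_1,\dots,\pm\lambda_n$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$.

The identity map $(H,\|\cdot\|_\zeta)\to(H,\|\cdot\|_{\zeta'})$ is symplectic. Its singular values are therefore $e^{\pm r_1},\dots,e^{\pm r_n}$ with $r_1\ge\dots\ge r_n\ge0$. Put $r(\zeta,\zeta')=r_n$. A $K$-quasiconformal map distorts the Hodge norm by a factor of at most $\sqrt K$, so $r(\zeta,\zeta')\le\operatorname{dist}(\zeta,\zeta')$.

Let $R(t)$ be the Liouville average over $T^1X$ of $r(c(0),c(t))$, where $c$ is a lift to $\Delta$ of the geodesic with the given initial vector. By Oseledets' theorem and dominated convergence,
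$$0\le R(t)\le t,\qquad \lim_{t\to\infty}R(t)/t=\lambda_n. \tag{1.3}$$

## 2. Special SU(2)-characters

### 2.1. The two surfaces

Let $d=4$ for $\mathsf{EW}$ and $d=6$ for $\mathsf{Plat}$. The surface $M$ is the smooth projective curve
$$y^d=x^3-x,$$
and $\omega$ is the positive multiple of $dx/y^{d/2}$ of unit area. The map $x:M\to\mathbb P^1$ is a cyclic cover of degree $d$. It is totally ramified over $0,\pm1$. Its ramification index over $\infty$ is $4$ for $\mathsf{EW}$ and $2$ for $\mathsf{Plat}$. In both cases the Riemann–Hurwitz formula gives
$$2g-2=d,\qquad n=3d/2 .$$

Let $\iota(x,y)=(x,-y)$. The quotient $E=M/\iota$ is the smooth plane cubic $u^{d/2}=x^3-x$, where $u=y^2$. It has genus one.

### 2.2. The representations

Let $p_1,p_2,p_3$ be standard loops around the three finite branch points, and $p_4$ a loop around $\infty$. Identify the binary tetrahedral subgroup of $\mathsf{SU}(2)$ with $\mathsf{SL}(2,\mathbb F_3)$, and put
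$$C=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Following [FGLM26, §7.2 and §8.2], define a representation $\widehat\rho$ of the fundamental group of the four-punctured sphere by this table:

| | $p_1$ | $p_2$ | $p_3$ | $p_4$ |
|---|---|---|---|---|
| $\mathsf{EW}$ | $\mathbf i$ | $\mathbf j$ | $\mathbf k$ | $-1$ |
| $\mathsf{Plat}$ | $C$ | $DCD^{-1}$ | $D^{-1}$ | $-1$ |

In both cases
$$\widehat\rho(p_j)^{d/2}=\pm1\quad(j=1,2,3),\qquad \widehat\rho(p_4)=-1. \tag{2.1}$$
So the pullback of $\widehat\rho$ to $M$ has trivial holonomy around every puncture, and defines a representation $\rho$ of $\pi_1(M)$. For $\mathsf{Plat}$, this is the representation called $\rho_0$ in [FGLM26]. Let $V$ be the flat bundle with holonomy $\mathsf{Ad}\,\rho$.

**Lemma 2.1.** *The bundle $V$ is the pullback of a flat orthogonal bundle $W$ on $E$. Up to conjugacy, the image of $\rho$ is $\mathsf Q$. Neither $V_{\mathbb C}$ nor $W_{\mathbb C}$ has a nonzero holomorphic section.*

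*Proof.* The map $E\to\mathbb P^1$ has ramification index $d/2$ over $0,\pm1$. By (2.1), the pullback of $\mathsf{Ad}\,\widehat\rho$ to $E$ has trivial holonomy around every puncture. This defines $W$. In particular, the image of $\mathsf{Ad}\,\rho$ is Abelian.

The loops $p_1p_2^{-1}$ and $p_2p_3^{-1}$ lift to closed loops on $M$. Their images are $-\mathbf k$ and $-\mathbf i$ for $\mathsf{EW}$. For $\mathsf{Plat}$ they are
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
In each case the two elements anticommute, so after conjugation in $\mathsf{SU}(2)$ they become $\mathbf i$ and $\mathbf j$. Every element of the image of $\rho$ commutes with both of them up to sign, and hence lies in $\mathsf Q$.

A holomorphic section of $V_{\mathbb C}$ is constant on a finite cover that trivializes $V$. It is therefore parallel, and so it vanishes. A holomorphic section of $W_{\mathbb C}$ pulls back to one of $V_{\mathbb C}$, so it vanishes too. $\square$

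## 3. The second fundamental form

**Proposition 3.1.** *For both $\mathsf{EW}$ and $\mathsf{Plat}$, the form $\mathsf B$ is nondegenerate.*

Fix $x_0\notin\{0,\pm1,\infty\}$, and list the points of $M$ above it as
$$q_1,\ \iota q_1,\ \dots,\ q_{d/2},\ \iota q_{d/2}.$$
The form $\omega$ does not vanish at these points. Since $V$ comes from $E$, the involution $\iota$ acts on $V$, preserving the dot product.

### 3.1. Twisted holomorphic differentials

**Lemma 3.2.** *Every $\alpha\in F(0)$ satisfies $\iota^*\alpha=-\alpha$. The evaluation map*
$$F(0)\longrightarrow\bigoplus_{j=1}^{d/2}(V_{\mathbb C})_{q_j},\qquad \alpha\longmapsto\Big(\frac\alpha\omega(q_j)\Big)_j$$
*is an isomorphism.*

*Proof.* The invariant form $\alpha+\iota^*\alpha$ descends to a holomorphic $W_{\mathbb C}$-valued $1$-form on $E$. The canonical bundle of $E$ is trivial, so this form is zero by Lemma 2.1.

The differential $dx/y^{d-1}$ has neither zeros nor poles over finite values of $x$. Its divisor has degree $2g-2=d$ and is invariant under the deck group, so it equals $x^*(\infty)$. Hence
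$$\eta=(x-x_0)\,\frac{dx}{y^{d-1}}$$
is holomorphic, with simple zeros at the points above $x_0$ and no other zeros.

Suppose that $\alpha$ vanishes at every $q_j$. Then it also vanishes at every $\iota q_j$. So $\alpha/\eta$ is a holomorphic section of $V_{\mathbb C}$, and $\alpha=0$ by Lemma 2.1. Thus evaluation is injective. Both sides have dimension $3d/2$. $\square$

### 3.2. A sum of squares

The next lemma is a form of the symmetry argument of [For06, FM08]. There it serves to show that the untwisted form degenerates.

**Lemma 3.3.** *For $\alpha,\beta\in F(0)$,*
$$\mathsf B(\alpha,\beta)=\frac1d\sum_{x(q)=x_0}\frac{\alpha\cdot\beta}{\omega^2}(q).$$

*Proof.* Let $f$ be the average of the meromorphic function $(\alpha\cdot\beta)/\omega^2$ over the deck group of $x:M\to\mathbb P^1$. It is a rational function of $x$, and can have poles only at the four branch points.

Up to a constant, $\omega^2$ is the pullback of $dx^2/(x^3-x)$, which has a simple pole at each branch point. So $\omega^2$ vanishes to order $e-2$ at a point of ramification index $e$, and $f$ has a pole of order at most $e-2$ there. But a pole of a rational function of $x$ would have order at least $e$ at that point. Therefore $f$ is constant.

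The deck group preserves the area form $\frac i2\omega\wedge\bar\omega$, whose total mass is $1$. Hence $\mathsf B(\alpha,\beta)=\frac i2\int_M f\,\omega\wedge\bar\omega=f(x_0)$. $\square$

*Proof of Proposition 3.1.* By Lemma 3.2, the quadratic differential $\alpha\cdot\beta$ is $\iota$-invariant. So is $\omega^2$. Lemma 3.3 now gives
$$\mathsf B(\alpha,\beta)=\frac2d\sum_{j=1}^{d/2}\frac\alpha\omega(q_j)\cdot\frac\beta\omega(q_j).$$
The isomorphism of Lemma 3.2 thus identifies $\mathsf B$ with a nonzero multiple of the direct sum of the dot products on the fibers $(V_{\mathbb C})_{q_j}$. This form is nondegenerate. $\square$

## 4. Positivity of the exponents

We return to the general setting of §1, and assume throughout §§4.1–4.2 that $\mathsf B$ is nondegenerate.

**Proposition 4.1.** *If $\mathsf B$ is nondegenerate, then $\lambda_n>0$.*

### 4.1. A family of harmonic functions

Let $L\subset H$ be a real Lagrangian subspace, and $\phi$ a nonzero positive semidefinite quadratic form on $L$. Define
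$$h_{L,\phi}(\zeta)=\phi(e_1)+\dots+\phi(e_n),$$
where $e_1,\dots,e_n$ is any basis of $L$ that is orthonormal for $\|\cdot\|_\zeta$.

Choose a symplectic basis of $H$ in which $b_1,\dots,b_n$ span $L$. Let $P$ be the matrix of $\phi$ in the basis $b_1,\dots,b_n$. By (1.1),
$$h_{L,\phi}=\operatorname{tr}(PY)=\operatorname{Im}\operatorname{tr}(PZ). \tag{4.1}$$
So $h_{L,\phi}$ is a positive harmonic function on $\Delta$. The next two lemmas show that it is never constant. The first adapts a standard argument of Deligne [Del87].

**Lemma 4.2.** *Let $U\subset\bigwedge^nH_{\mathbb C}$ be the span of the lines $\bigwedge^nF(\zeta)$, for $\zeta\in\Delta$. Then $U$ contains $\bigwedge^n\overline{F(0)}$.*

*Proof.* The subspace $U$ is $\Gamma$-invariant. By Theorem 1.1(1), it is the image of a projection $\Pi$ that commutes with $\Gamma$.

For $z\in\mathbb C^*$, let $T_\zeta(z)$ be the operator on $\bigwedge^nH_{\mathbb C}$ that multiplies the Hodge summand $\bigwedge^pF(\zeta)\otimes\bigwedge^{n-p}\overline{F(\zeta)}$ by $z^p$. Then
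$$T_\zeta(z)\,\Pi\,T_\zeta(z)^{-1}=\sum_k z^k\,\Pi^{k,-k},$$
where the $\Pi^{k,-k}$ are the Hodge components of $\Pi$ at $\zeta$. By Theorem 1.1(2), they do not depend on $\zeta$. Neither, then, does the image $T_\zeta(z)U$ of this operator.

This image contains $\bigwedge^nF(\zeta)$ for every $\zeta$. So it contains $U$, and equals $U$ by dimension. In particular $U$ is invariant under all $T_0(z)$. It therefore contains the Hodge components at $0$ of each of its elements.

By (1.2), $Z'(0)$ is invertible. Hence $Z(\zeta_1)-Z(0)$ is invertible for small $\zeta_1\neq0$, which means that $F(\zeta_1)\cap F(0)=0$. So $F(\zeta_1)$ projects isomorphically onto $\overline{F(0)}$ along $F(0)$. The line $\bigwedge^nF(\zeta_1)\subset U$ thus has a nonzero component in $\bigwedge^n\overline{F(0)}$. $\square$

**Lemma 4.3.** *No function $h_{L,\phi}$ is constant.*

*Proof.* Suppose that one is. By (4.1), the holomorphic function $\operatorname{tr}(PZ)$ is then a constant $\kappa$. For a complex $n\times n$ matrix $S$, put
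$$\Omega(S)=\bigwedge_{j=1}^n\Big(a_j+\sum_kS_{jk}b_k\Big).$$
The number $1$ and all the entries of $S$ occur, up to sign, among the coordinates of $\Omega(S)$. So there is a linear functional $\ell$ on $\bigwedge^nH_{\mathbb C}$ with
$$\ell(\Omega(S))=\operatorname{tr}(PS)-\kappa\qquad\text{for all }S.$$
It vanishes on every $\Omega(Z(\zeta))$, hence on $U$. By Lemma 4.2 it vanishes on $\Omega(\overline{Z(0)})$. But
$$\ell\big(\Omega(\overline{Z(0)})\big)=\operatorname{tr}\big(P\overline{Z(0)}\big)-\operatorname{tr}\big(PZ(0)\big)=-2i\,h_{L,\phi}(0)\ne0,$$
a contradiction. $\square$

### 4.2. Proof of Proposition 4.1

For a continuous function $f$ on $\Delta$, let $\mathcal Af(\zeta)$ be its mean over the hyperbolic circle of radius $1$ about $\zeta$. For $h=h_{L,\phi}$, Jensen's inequality gives
$$\mathcal A\log h\le\log\mathcal Ah=\log h.$$
The inequality is strict at every point, since a nonconstant harmonic function on $\Delta$ is not constant on any circle.

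The difference $\log h-\mathcal A\log h$ does not change when $\phi$ is rescaled. Up to rescaling, the pairs $(L,\phi)$ form a compact space, on which $\Gamma$ acts. Therefore
$$\varepsilon=\min_{(L,\phi)}\big(\log h_{L,\phi}-\mathcal A\log h_{L,\phi}\big)$$
is a positive, continuous, $\Gamma$-invariant function on $\Delta$. Apply $\mathcal A^j$ to the inequality $\varepsilon\le\log h-\mathcal A\log h$ and sum over $j$. For every $h=h_{L,\phi}$ and every $N\ge1$ we obtain
$$\sum_{j=0}^{N-1}\mathcal A^j\varepsilon\ \le\ \log h-\mathcal A^N\log h. \tag{4.2}$$

Now fix $\zeta$. Choose any Lagrangian $L$, and let $\phi$ be the restriction of $\|\cdot\|_\zeta^2$ to $L$. Then $h(\zeta)=n$.

For any $\zeta'$, the singular directions for the $n+1$ smallest singular values in §1.4 span a subspace on which $\|v\|_{\zeta'}\le e^{r(\zeta,\zeta')}\|v\|_\zeta$. This subspace meets $L$ nontrivially, because $\dim L=n$ and $\dim H=2n$. Taking $e_1$ in the intersection, we get
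$$h(\zeta')\ge\phi(e_1)\ge e^{-2r(\zeta,\zeta')}.$$
So (4.2) gives, for every $\zeta$,
$$\sum_{j=0}^{N-1}\mathcal A^j\varepsilon\,(\zeta)\ \le\ \log n+2\,\mathcal A^N\big[r(\zeta,\cdot)\big](\zeta). \tag{4.3}$$

Integrate (4.3) over $X$ with respect to normalized area. Since $\mathcal A$ commutes with isometries, $\mathcal A^j$ is an average of means over circles of radii at most $j$, with weights independent of the center. Each circle mean preserves integrals over $X$, because the geodesic flow preserves Liouville measure. Also, the mean of $r(\zeta,\cdot)$ over the circle of radius $t$ about $\zeta$ integrates to $R(t)$. Thus
$$N\int_X\varepsilon\ \le\ \log n+2\sup_{0\le t\le N}R(t).$$
Divide by $N$ and use (1.3):
$$\lambda_n\ \ge\ \frac12\int_X\varepsilon\ >\ 0. \qquad\square$$

### 4.3. Proof of Theorems 0.1 and 0.2

By Lemma 2.1, both examples lie in the setting of §1. We have $n=6$ for $\mathsf{EW}$ and $n=9$ for $\mathsf{Plat}$. Propositions 3.1 and 4.1 give $\lambda_n>0$. So $n$ fiber exponents are positive and the other $n$ are negative.

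The bundle of character varieties is flat. The derivative of the lifted flow is therefore the direct sum of the fiber derivative and the derivative of the Teichmüller flow. The latter has no zero exponent outside the flow direction. This is clear along the $\mathsf{SL}(2,\mathbb R)$-orbit, and it holds in the whole unit-area stratum for every ergodic probability measure by Forni [For02, §2]. Hence $\mu_0$ is non-uniformly hyperbolic. $\square$

## Appendix A. The rank for the Platypus

Proposition 3.1 gives rank $9$ for $\mathsf{Plat}$, whereas [FGLM26, §8.3] reports rank $6$. The two calculations concern different flat bundles.

That section uses the model $w^6=(z-z_1)(z-z_2)(z-z_3)(z-z_4)^3$, and differentials such as
$$(z-z_i)^{1/2}(z-z_4)^{3/2}\,dz/w^4 .$$
These take values in the flat line bundles defined by $\sqrt{(z-z_i)(z-z_4)}$. Each of these line bundles is pulled back from the four-punctured sphere, so each is invariant under the deck group.

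The three flat line bundles whose sum is $V$ do not have this property. They are pairwise non-isomorphic, and they correspond to the axes $\mathbb R\mathbf i$, $\mathbb R\mathbf j$, $\mathbb R\mathbf k$. A generator of the deck group acts through conjugation by $\widehat\rho(p_1)=C$. This element has order three in the binary tetrahedral group, so it permutes the three axes cyclically.

The Zariski density argument in [FGLM26] works directly with $\rho_0$ and is not affected. However, this example does not give a strict inequality in Filip's bound: the rank and the number of positive exponents are both $9$.
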